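\documentclass[12pt]{amsart}
\usepackage{amssymb,amsfonts,amsthm,amsmath}
\usepackage[a4paper, hmargin=2.5cm, vmargin={3.2cm, 3.2cm}]{geometry}

\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\numberwithin{equation}{section}

\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}
\newcommand{\la}{\lambda}
\newcommand{\bR}{\mathbb R}
\newcommand{\bC}{\mathbb C}
\newcommand{\bE}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bS}{\mathbb S}
\newcommand{\cR}{\mathcal R}
\newcommand{\cB}{\mathcal B}
\newcommand{\one}{\mathbf 1}
\newcommand{\ii}{{\rm i}}
\newcommand{\dd}{{\rm d}}
\newcommand{\Var}{\operatorname{Var}}

\begin{document}

\title{A short proof that the number of nodal domains fluctuates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nazarov and Sodin proved that, for a smooth isometry-invariant Gaussian ensemble on a
large two-dimensional sphere with power decay of correlations, the variance of the number
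of nodal lines is at least a positive power of the radius. We give a short proof of their
theorem, which also makes the power explicit. If the correlations decay with exponent
$\gamma\le 1$, then any power below $2\gamma/3$ will do. For random spherical harmonics,
any power below $1/3$ will do.

The proof is a summation by parts with respect to small deterministic shifts of the
random function.
\end{abstract}

\maketitle

\section{Introduction}

Denote by $N(f_n)$ the number of nodal lines of the Gaussian spherical harmonic $f_n$ of
degree $n$ on the two-dimensional sphere. Its mean is asymptotic to a positive multiple of
$n^2$ \cite{NS1}, and the percolation model of Bogomolny and Schmit \cite{BS} predicts
that its variance is also of order $n^2$. In \cite{NS3}, Nazarov and Sodin showed that
\[
\Var[N(f_n)] \gtrsim n^{\sigma}
\]
with a small unspecified $\sigma>0$, and that such a bound holds for all smooth invariant
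ensembles whose correlations decay as a power of the distance. Their proof follows the
zero set through all critical points with small critical values. It rests on a
quantitative Morse theory, lower bounds for the Hessian, an estimate of the two-point
function near the diagonal, a coupling with independent variables, and a variance bound
for loop ensembles on planar graphs.

In this note we prove the same theorem, under the same hypotheses, without these five
ingredients. The only topological fact we need is that a zero set keeps its number of
components as long as it does not become singular. We obtain any $\sigma<\frac13$ for
spherical harmonics. This is still far from the predicted order, and, unlike \cite{NS3},
our argument says nothing about the percolation model.

For stationary fields on Euclidean space, sharper results are known under additional
assumptions. Beliaev, McAuley and Muirhead obtained lower bounds at levels where the mean
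number of components has a non-zero derivative with respect to the level \cite{BMM1}; by
symmetry, this excludes nodal lines. They also found the order of the variance for a class
of fields with rapidly decaying correlations \cite{BMM2}. See \cite{BMM3, Mc} for upper
bounds and limit theorems. As far as we know, \cite{NS3} has so far been the only proof
that allows an arbitrary power decay.

\section{The set-up and the main result}

We work in the setting of \cite{NS3}. For large $L$, let $f_L$ be a centered Gaussian
function of unit variance on the sphere $\bS^2(L)\subset\bR^3$ of radius $L$, whose law is
preserved by all isometries. Write $d$ for the spherical distance and
$K_L(x,y)=\bE[f_L(x)f_L(y)]$ for the covariance kernel. The ensemble $(f_L)$ is
{\em regular} if
\begin{enumerate}
\item for some $\nu>0$, the kernels $K_L$ are bounded in $C^{3+\nu,3+\nu}$ uniformly
in $L$;
\item for some $\gamma>0$, we have $|K_L(x,y)|\le C(1+d(x,y))^{-\gamma}$ for all $x$, $y$
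and $L$.
\end{enumerate}
Condition (2) survives if $\gamma$ is decreased, so we always take $\gamma\le 1$. Let
$N(f_L)$ be the number of connected components of $\{f_L=0\}$.

\begin{theorem*}
If the ensemble $(f_L)$ is regular and $0<\sigma<2\gamma/3$, then
\[
\Var[N(f_L)]\ge L^\sigma
\]
for all sufficiently large $L$.
\end{theorem*}

Spherical harmonics violate (2) near antipodal points. We deal with them in
Section~\ref{sect:harmonics}.

\section{Main steps in the proof}

We place about $L^2$ disjoint disks $D_j$ of a fixed radius on the sphere. To each of them
we attach a deterministic function $h_j$ which is of size $\alpha\simeq L^{-2+2\gamma/3}$
near $D_j$ and decays like the covariance kernel. Roughly speaking, $D_j$ is
{\em pivotal} if $f_L$ is positive near $\partial D_j$ and adding $h_j$ increases the
number of nodal lines inside $D_j$. Put $M=\alpha L^2$. There are three steps.
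\begin{itemize}
\item {\em The mean number of pivotal disks is at least of order $M$}. We find two
functions, both positive near $\partial D_j$, with different numbers of nodal lines in
$D_j$, and walk from one to the other in $1/\alpha$ steps equal to $h_j$. The count has to
go up at some step, and we do not need to know how this happens.
\item {\em A line gained in a pivotal disk is seldom lost elsewhere}. A loss requires a
second almost singular point of $f_L$, at a place where $h_j$ is typically as small as
$\alpha L^{-\gamma}$.
\item {\em The numbers of disks that are pivotal for $f_L$ and for $f_L-h_j$ differ only
by about $\sqrt M$}. This is a second moment computation.
\end{itemize}
We then count the shifts leading from $\{N\le m\}$ to $\{N>m\}$, once by their starting
points and once by their endpoints. It follows that no single value $m$ of $N$ carries
more than a fraction of about $M^{-1/2}$ of the pivotal disks. Hence $N$ is spread over
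about $\sqrt M$ values.

Several of the ideas are borrowed. The use of a perturbation slightly larger than $L^{-2}$
comes from \cite{NS3}. Barriers, and the control of a zero set through its almost singular
points, come from \cite{NS1, NS2}. Changes of measure were used to bound fluctuations from
below in \cite{Ch} and \cite{BMM1}. Identity \eqref{eq:isometry} is a finite-difference
form of the classical formula for the second moment of a Skorokhod integral
\cite[Section~1.3]{Nu}. The final count resembles the use of Sperner's theorem in the
Littlewood--Offord problem \cite{Er}.

\section{Notation}

\begin{itemize}
\item We write $f$, $K$, $\bS$ for $f_L$, $K_L$, $\bS^2(L)$, and put $\Lambda=\log^4L$.
\item $N(u;G)$ is the number of components of $\{u=0\}$ contained in the open set $G$.
\item A point $x$ is {\em $s$-singular} for $u$ if $|u(x)|\le s$ and
$|\nabla u(x)|^2\le s$. A {\em singular zero} is a $0$-singular point.
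\item $C$ and $c$ are positive constants independent of $L$, which may change from one
occurrence to the next. We write $X\lesssim Y$ or $Y\gtrsim X$ for $X\le CY$, and
$X\simeq Y$ if $X\lesssim Y\lesssim X$.
\end{itemize}

\section{Preliminaries}

\subsection{Smoothness}
By condition (1) and the standard bounds for suprema of Gaussian processes (see
\cite[Sections A9--A11]{NS2}), the mean of the $C^2$-norm of $f$ on a disk of fixed radius
is bounded uniformly in $L$, and
\begin{equation}\label{eq:apriori}
\bP\{\|f\|_{C^2(\bS)}>t\}\le CL^2e^{-ct^2},\qquad t>0.
\end{equation}
Almost surely, $f$ has no singular zeros (Bulinskaya's lemma).

\subsection{Shifts}
By a {\em shift} we mean a finite sum $h=\sum_a c_aK(y_a,\cdot)$. For shifts $h$ and $h'$,
put
\[
\xi_h=\sum_a c_af(y_a),\qquad
\langle h,h'\rangle=\bE[\xi_h\xi_{h'}]=\sum_a c_ah'(y_a),\qquad
e_h=\exp\bigl(\xi_h-\tfrac12\langle h,h\rangle\bigr).
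\]
The Cameron--Martin formula says that, for every bounded measurable functional $\Phi$,
\begin{equation}\label{eq:CM}
\bE[\Phi(f+h)]=\bE[e_h\,\Phi(f)].
\end{equation}
In particular, $f+h$ almost surely has no singular zeros either.

\subsection{Stability of the zero set}

\begin{lemma}\label{lemma:stability}
Let $G$ be an open subset of the sphere or a planar disk, and let $u$ and $v$ be
$C^2$-smooth near $\overline G$. Suppose that no function $u+tv$, $0\le t\le1$, has a zero
on $\partial G$ or a singular zero in $G$. Then $N(u+v;G)=N(u;G)$.
\end{lemma}

\noindent{\em Proof}: The set $\{(x,t)\in G\times[0,1]\colon u(x)+tv(x)=0\}$ is a compact
surface on which the function $t$ has no critical points. The normalized gradient flow of
$t$ maps the slice $t=0$ homeomorphically onto the slice $t=1$. \hfill$\Box$

\subsection{The limiting kernel}\label{subsect:limit}
Suppose that the theorem fails, so that $\Var[N(f)]<L^\sigma$ along some sequence
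$L\to\infty$. Fix a point $o\in\bS$, and let $\Psi\colon\bR^2\to\bS$ be the exponential
map at $o$. By (1) and the Arzel\`a--Ascoli theorem, along a subsequence the kernels
$K(\Psi(X),\Psi(Y))$ converge locally uniformly, together with their derivatives of order
at most two in each variable. {\em From now on, $L$ is a sufficiently large member of this
subsequence}, and all constants may depend on the subsequence.

Since $d(\Psi(X),\Psi(Y))\to|X-Y|$, the limit has the form $k(X-Y)$ with a radial positive
definite $C^2$-function $k$. By Bochner's theorem,
\[
k(X)=\int_{\bR^2}e^{\ii\la\cdot X}\,\dd\rho(\la),
\]
where $\rho$ is a rotation-invariant probability measure with a finite second moment. By
(2), $k$ tends to zero at infinity, so $\rho$ is not concentrated at the origin.
Therefore, {\em the support of $\rho$ contains a circle $\{|\la|=\kappa\}$ with
$\kappa>0$}.

\subsection{Non-degeneracy}
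Statements of the following kind are well known; compare the appendix of \cite{BMM3}.

\begin{lemma}\label{lemma:nondeg}
For every $r>0$ there is a constant $C(r)$ such that, for large $L$ and $d(x,y)\ge r$, the
Gaussian vector $(f(x),\nabla f(x),f(y),\nabla f(y))$ has a density bounded by $C(r)$. The
density of $(f(x),\nabla f(x))$ is bounded as well.
\end{lemma}

\noindent{\em Proof}: We show that the smallest eigenvalue of the $6\times6$ covariance
matrix stays away from zero, which gives both claims. Suppose that it tends to zero along
some sequence of $L$, $x$, $y$. By invariance, we may take $x=o$. After passing to a
subsequence, either $d(o,y)\to\infty$, or $y=\Psi(Y_L)$ with $Y_L\to Y\ne0$. Below, $p$
and $q$ stand for functions of the form $a+\ii b\cdot\la$ with $(a,b)\in\bR^3$. Such a
function vanishes on the circle $|\la|=\kappa$ only if $a=0$ and $b=0$.

In the first case, $K$ tends to zero uniformly on the product of the unit disks around $o$
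and $y$, and it is bounded in $C^{3,3}$. Hence the off-diagonal blocks of the matrix tend
to zero. The quadratic form of each diagonal block tends to $\int|p|^2\,\dd\rho$, which is
positive definite. This is a contradiction.

In the second case, the quadratic form of the matrix tends to
$\int|p(\la)+q(\la)e^{\ii\la\cdot Y}|^2\,\dd\rho(\la)$. If this integral is zero, then the
integrand vanishes on the circle $|\la|=\kappa$. Parametrize the circle by
$\zeta=e^{\ii\varphi}$, where $\varphi$ is the angle measured from $Y$. Then $p$ and $q$
become Laurent polynomials in $\zeta$, and the identity
\[
p+q\exp\bigl(\tfrac{\ii}{2}\kappa|Y|(\zeta+\zeta^{-1})\bigr)=0
\]
extends to $\bC\setminus\{0\}$. The exponential is not a rational function, so $q=0$, and
then $p=0$. Thus the limiting form is again positive definite. \hfill$\Box$

\section{Two barriers}

\begin{lemma}\label{lemma:barriers}
There are constants $R\ge r>0$ and two shifts $b_0$, $b_1$ of the form
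$\sum_a c_aK(\Psi(Y_a),\cdot)$, with $c_a$ and $Y_a$ independent of $L$, which have the
following property. Let
\[
D=\{x\colon d(x,o)<R\},\qquad \cR=\{x\colon R\le d(x,o)\le R+r\}.
\]
Then, with probability at least $\frac34$,
\begin{equation}\label{eq:barrier}
\min(f+b_0,\,f+b_1)\ge2\ \text{ on }\cR
\qquad\text{and}\qquad N(f+b_1;D)>N(f+b_0;D).
\end{equation}
\end{lemma}

\noindent{\em Proof}: We first work in the plane, with polar coordinates $(|X|,\theta)$.
The positive zeros of the Bessel function $J_0$ are simple, and the first three of them
are $2.40\ldots$, $5.52\ldots$, $8.65\ldots$ The first positive zero of $J_3$ is
$z=6.38\ldots$ \cite[Table~9.5]{AS}. Thus $J_0$ has exactly two zeros in $(0,z)$ and is
positive at $0$ and at $z$, while $J_3>0$ on $(0,z)$. Take $A$ so large that $J_0+AJ_3>0$
on $[0,z]$ and $J_0(z/2)-AJ_3(z/2)<0$. Put $R=z/\kappa$ and
\[
H_0(X)=J_0(\kappa|X|),\qquad H_1(X)=J_0(\kappa|X|)+AJ_3(\kappa|X|)\cos3\theta .
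\]
Both functions equal $J_0(z)>0$ on the circle $|X|=R$. Hence they are positive on a ring
$R\le|X|\le R+r$ with some $0<r\le R$. We identify $D$ and $\cR$ with their planar copies
by means of $\Psi$, and put $B=D\cup\cR$.

The zero set of $H_0$ in $D$ consists of two circles and contains no singular zeros. The
radii on which $\cos3\theta=1$ cut $D$ into three sectors. The function $H_1$ is positive
on the boundary of each sector and negative somewhere inside it. So each sector contains a
component of the zero set of any function uniformly close to $H_1$. Using
Lemma~\ref{lemma:stability} for $H_0$, we find $\eta>0$ such that any $C^2$-functions
$u_0$, $u_1$ with $\|u_i-H_i\|_{C^1(B)}\le3\eta$, $i=0,1$, satisfy
\begin{equation}\label{eq:model}
\min(u_0,u_1)\ge\eta\ \text{ on }\cR,\qquad N(u_0;D)=2,\qquad N(u_1;D)\ge3 .
\end{equation}

Next, we claim that $H_0$ and $H_1$ lie in the closed linear span of the functions
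$k(\cdot-Y)$, $Y\in\bR^2$, in $C^1(B)$. Let $\mu$ be a continuous linear functional
vanishing on these functions, and put $\widehat\mu(\la)=\mu(X\mapsto e^{\ii\la\cdot X})$.
This function is continuous and is $O(1+|\la|)$, and
$\int\widehat\mu(\la)e^{-\ii\la\cdot Y}\,\dd\rho(\la)=0$ for all $Y$. Hence
$\widehat\mu=0$ on the support of $\rho$, and in particular for $|\la|=\kappa$. By
Bessel's integral
\[
\ii^mJ_m(\kappa|X|)\cos m\theta=\frac1{2\pi}\int_0^{2\pi}
e^{\ii\kappa|X|\cos(\varphi-\theta)}\cos m\varphi\,\dd\varphi ,
\]
we get $\mu(H_0)=\mu(H_1)=0$. The claim follows from the Hahn--Banach theorem.

Approximate $H_i$ within $\eta$ in $C^1(B)$ by a finite sum $\sum_ac_ak(\cdot-Y_a)$. For
large $L$, the shift $\beta_i=\sum_ac_aK(\Psi(Y_a),\cdot)$ is within $2\eta$ of $H_i$.
Choose a constant $C_0\ge2/\eta$ such that $\|f\|_{C^1(B)}\le C_0\eta$ with probability at
least $\frac34$, and let $b_i=C_0\beta_i$. On this event, \eqref{eq:model} applies to
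$u_i=(f+b_i)/C_0$ and gives \eqref{eq:barrier}. \hfill$\Box$

\section{Almost singular points}

The constants $R$ and $r$ are now fixed. The next lemma is a quantitative form of
Bulinskaya's argument.

\begin{lemma}\label{lemma:singular}
Let $Q,Q'\subset\bS$ be open or closed sets of diameter at most $12R$ with
$d(Q,Q')\ge r$. Let $L^{-4}\le s,t\le1$, and let $b$ be a deterministic function with
$\|b\|_{C^2}\le1$. Denote by $E$ the event that $f+b$ has an $s$-singular point in $Q$,
and by $E'$ the event that $f$ has a $t$-singular point in $Q'$. Then
\[
\bP(E)\lesssim\Lambda s,\qquad \bP(E\cap E')\lesssim\Lambda st .
\]
\end{lemma}

\noindent{\em Proof}: By \eqref{eq:apriori}, outside an event of probability less than
$L^{-8}\le st$, the $C^2$-norms of $f$ and $f+b$ are at most $\log L$. For a function with
this bound, all points within distance $\sqrt s/\log L$ of an $s$-singular point are
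$4s$-singular.

Let $Q_+$ and $Q'_+$ be the $r/3$-neighbourhoods of $Q$ and $Q'$. Consider the random set
of pairs $(x,y)\in Q_+\times Q'_+$ such that $x$ is $4s$-singular for $f+b$ and $y$ is
$4t$-singular for $f$. If $E\cap E'$ occurs and the bound on the norms holds, then this
set has measure $\gtrsim st/\Lambda$. On the other hand, a fixed pair belongs to it only
if $(f(x),\nabla f(x),f(y),\nabla f(y))$ lies in a certain subset of $\bR^6$ of volume
$\lesssim s^2t^2$. By Lemma~\ref{lemma:nondeg} and Fubini's theorem, the mean measure of
the random set is $\lesssim s^2t^2$. Markov's inequality gives the second estimate. The
same argument with one point gives $\bP(E)\lesssim s\log^2L$. \hfill$\Box$

\section{Pivotal disks}\label{sect:pivotal}

\subsection{The disks and their shifts}
Put
\[
\alpha=1/\lceil L^{2-2\gamma/3}\rceil,\qquad M=\alpha L^2\simeq L^{2\gamma/3},\qquad
h=\alpha(b_1-b_0).
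\]
Take a maximal $3(R+r)$-separated set $\{x_j\}\subset\bS$, and write
$d_{ij}=d(x_i,x_j)$. There are $\simeq L^2$ points $x_j$, and
\begin{equation}\label{eq:sum}
\alpha^2\sum_{i,j}(1+d_{ij})^{-\gamma}\lesssim\alpha^2L^{4-\gamma}
=M^2L^{-\gamma}\simeq\sqrt M .
\end{equation}
For each $j$, fix a rotation taking $o$ to $x_j$. It carries $D$, $\cR$ and $h$ to a disk
$D_j$, a ring $\cR_j$ and a shift $h_j$. This shift is $\alpha$ times a fixed linear
combination of kernels $K(y,\cdot)$ with $d(y,x_j)\lesssim1$. Therefore, by (1) and (2),
\begin{equation}\label{eq:h}
\|h_j\|_{C^2}\lesssim\alpha,\qquad
|h_j(y)|\lesssim\alpha(1+d(y,x_j))^{-\gamma},\qquad
|\langle h_i,h_j\rangle|\lesssim\alpha^2(1+d_{ij})^{-\gamma}.
\end{equation}
Since $\alpha\le L^{-\gamma}$, there is a constant $C_1\ge 1$ such that
\[
|h_j(y)|+|\nabla h_j(y)|^2\le\tau_j(y)\stackrel{\rm def}=
C_1\alpha(1+d(y,x_j))^{-\gamma},\qquad y\in\bS .
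\]
Note that $L^{-4}\le\tau_j\le C_1\alpha<\frac14$. A singular zero $y$ of $u+th_j$,
$0\le t\le1$, is a $\tau_j(y)$-singular point of $u$. So Lemma~\ref{lemma:stability} takes
the following form.
\begin{itemize}
\item[$(*)$] {\em If $u(u+h_j)>0$ on $\partial G$ and $N(u+h_j;G)\ne N(u;G)$, then some
point $y\in G$ is $\tau_j(y)$-singular for $u$.}
\end{itemize}

For a function $u$ on the sphere, let $I_j(u)=1$ if $N(u+h_j;D_j)>N(u;D_j)$, and
$I_j(u)=0$ otherwise. Let $\chi_j(u)$ be the point of $[0,1]$ closest to
$\min_{\cR_j}u-1$. Thus $\chi_j(u)=1$ if $u\ge2$ on $\cR_j$, and $\chi_j(u)>0$ only if
$u>1$ on $\cR_j$. Moreover, $|\chi_j(u+v)-\chi_j(u)|\le\max_{\cR_j}|v|$. We put
\[
w_j(u)=\chi_j(u)I_j(u),\qquad U=\sum_jw_j(f),
\]
so that $U$ is a weighted number of pivotal disks. By Lemma~\ref{lemma:stability}, $w_j$
is continuous at $u$ in the $C^2$-norm whenever $u$ and $u+h_j$ have no singular zeros.
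Hence all the quantities below are measurable.

Let $E_j$ be the event that $f$ has a $4C_1\alpha$-singular point in $D_j$. If $w_j(u)>0$,
then by $(*)$ the function $u$ has a $C_1\alpha$-singular point in $D_j$. Applying this to
$u=f$ and to $u=f+h_i$, we see that
\begin{equation}\label{eq:support}
0\le w_j(f)\le\one_{E_j},\qquad 0\le w_j(f+h_i)\le\one_{E_j}\qquad\text{for all }i,j.
\end{equation}
By Lemma~\ref{lemma:singular}, $\bP(E_j)\lesssim\Lambda\alpha$, and
$\bP(E_i\cap E_j)\lesssim\Lambda\alpha^2$ for $i\ne j$.

\subsection{There are many pivotal disks}

\begin{lemma}\label{lemma:many}
We have $\bE[U]\gtrsim M$ and $\bE[U^2]\lesssim\Lambda M^2$.
\end{lemma}

\noindent{\em Proof}: By \eqref{eq:support},
$\bE[U^2]\le\sum_{i,j}\bP(E_i\cap E_j)\lesssim\Lambda(M+M^2)$, which is the upper bound.

For the lower bound, by invariance it suffices to show that $\bE[w(f)]\gtrsim\alpha$,
where $w$ is defined like $w_j$ with $D$, $\cR$, $h$ in place of $D_j$, $\cR_j$, $h_j$.
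The variances of $\xi_{b_0}$ and $\xi_{b_1}$ are bounded. So there is an event $\Omega$ of
probability at least $\frac12$ on which \eqref{eq:barrier} holds and
$|\xi_{b_0}|+|\xi_{b_1}|\le C$.

The shifts $g_\ell=b_0+\ell h$, $0\le\ell\le1/\alpha$, are convex combinations of $b_0$
and $b_1$. Hence, on $\Omega$, we have $e_{-g_\ell}\ge c$, and $f+g_\ell\ge2$ on $\cR$.
The number $N(f+g_\ell;D)$ is larger for $\ell=1/\alpha$ than for $\ell=0$, so it
increases at some step. Thus, on $\Omega$, $w(f+g_\ell)=1$ for at least one
$\ell<1/\alpha$. By \eqref{eq:CM},
\[
\frac1\alpha\,\bE[w(f)]=\sum_{0\le\ell<1/\alpha}\bE\bigl[e_{-g_\ell}\,w(f+g_\ell)\bigr]
\ge c\,\bP(\Omega)\ge\frac c2\,,
\]
as required. \hfill$\Box$

\subsection{A gain inside a disk is seldom lost outside}

\begin{lemma}\label{lemma:loss}
Let $\cB_j$ be the event that $w_j(f)>0$ but $N(f+h_j)\le N(f)$. Then
\[
\sum_j\bP(\cB_j)\lesssim\Lambda\sqrt M .
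\]
\end{lemma}

\noindent{\em Proof}: Suppose that $\cB_j$ occurs, and let $G=\bS\setminus\overline{D_j}$.
The functions $u=f$ and $u=f+h_j$ are positive on $\partial D_j$, so for both of them
\begin{equation}\label{eq:split}
N(u)=N(u;D_j)+N(u;G).
\end{equation}
When $h_j$ is added, the first term on the right increases while the sum does not.
Therefore the second term changes, and by $(*)$ some $y\in G$ is $\tau_j(y)$-singular for
$f$. Since $f>1$ on $\cR_j$, we have $d(y,D_j)\ge r$.

By the maximality of the set $\{x_i\}$, the point $y$ belongs to one of the sets
\[
Q_i=\{x\colon d(x,x_i)\le3(R+r),\ d(x,D_j)\ge r\},
\]
and on $Q_i$ we have $\tau_j\lesssim\alpha(1+d_{ij})^{-\gamma}$. The event $E_j$ occurs
too, by \eqref{eq:support}. Lemma~\ref{lemma:singular}, applied to the pairs $D_j$, $Q_i$,
gives
\[
\bP(\cB_j)\lesssim\Lambda\alpha^2\sum_i(1+d_{ij})^{-\gamma}.
\]
It remains to sum over $j$ and use \eqref{eq:sum}. \hfill$\Box$

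\subsection{Summation by parts}
For a functional $\Phi$, write $\Delta_j\Phi=\Phi(f+h_j)-\Phi(f)$. Put
\[
T_j=e_{h_j}w_j(f-h_j)-w_j(f),\qquad T=\sum_jT_j .
\]
By \eqref{eq:CM}, for every bounded measurable $\Phi$,
\begin{equation}\label{eq:parts}
\sum_j\bE\bigl[w_j(f)\,\Delta_j\Phi\bigr]=\bE\bigl[\Phi(f)\,T\bigr].
\end{equation}

\begin{lemma}\label{lemma:T}
We have $\bE[T^2]\lesssim\Lambda M$.
\end{lemma}

\noindent{\em Proof}: Since $e_{h_i}e_{h_j}=e^{\langle h_i,h_j\rangle}e_{h_i+h_j}$,
formula \eqref{eq:CM}, applied to each term of the product $T_iT_j$, yields
\begin{multline*}
\bE[T_iT_j]=e^{\langle h_i,h_j\rangle}\,\bE[w_i(f+h_j)w_j(f+h_i)]\\
-\bE[w_i(f)w_j(f+h_i)]-\bE[w_i(f+h_j)w_j(f)]+\bE[w_i(f)w_j(f)].
\end{multline*}
That is,
\begin{equation}\label{eq:isometry}
\bE[T_iT_j]=\bE[\Delta_jw_i\cdot\Delta_iw_j]
+\bigl(e^{\langle h_i,h_j\rangle}-1\bigr)\,\bE[w_i(f+h_j)w_j(f+h_i)].
\end{equation}
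By \eqref{eq:h} and \eqref{eq:sum}, the last terms add up to $O(\sqrt M)$. By
\eqref{eq:support}, $|\Delta_iw_j|\le\one_{E_j}$ for all $i$ and $j$. Hence the first
terms with $i=j$ add up to at most $\sum_j\bP(E_j)\lesssim\Lambda M$.

Now let $i\ne j$. Put $s=\max_{D_i\cup\cR_i}\tau_j\lesssim\alpha(1+d_{ij})^{-\gamma}$, and
let $E_{ij}$ be the event that $f$ or $f+h_i$ has an $s$-singular point in $D_i$. We claim
that
\[
|\Delta_jw_i|\le s+\one_{E_{ij}} .
\]
This is clear if $E_{ij}$ occurs, or if $\chi_i(f)=\chi_i(f+h_j)=0$. In the remaining
case, one of the functions $f$, $f+h_j$ exceeds $1$ on $\cR_i$. Then $f$, $f+h_i$, $f+h_j$
and $f+h_i+h_j$ are all positive there. By $(*)$, adding $h_j$ changes neither $N(f;D_i)$
nor $N(f+h_i;D_i)$. So $I_i(f+h_j)=I_i(f)$, and
$|\Delta_jw_i|\le|\Delta_j\chi_i|\le s$, as claimed.

By the claim and Lemma~\ref{lemma:singular}, used with $b=0$ and with $b=h_i$,
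\[
\bE\bigl[\,|\Delta_jw_i\cdot\Delta_iw_j|\,\bigr]\le s\,\bP(E_j)+\bP(E_{ij}\cap E_j)
\lesssim\Lambda\alpha^2(1+d_{ij})^{-\gamma}.
\]
By \eqref{eq:sum}, these terms add up to $O(\Lambda\sqrt M)$. \hfill$\Box$

\section{Proof of the theorem}

Write $N=N(f)$. Fix an integer $m$, and let $\Phi(u)=1$ if $N(u)>m$, and $\Phi(u)=0$
otherwise. Then
\[
w_j(f)\,\Delta_j\Phi\ge w_j(f)\one_{\{N=m\}}-\one_{\cB_j}.
\]
Indeed, if $w_j(f)>0$ and $\cB_j$ does not occur, then adding $h_j$ increases $N$. So
$\Delta_j\Phi\ge0$, and $\Delta_j\Phi=1$ when $N=m$. On $\cB_j$, we have $\Delta_j\Phi=0$
when $N=m$, and $\Delta_j\Phi\ge-1$ in any case.

Summing over $j$ and using \eqref{eq:parts} together with Lemmas~\ref{lemma:loss}
and~\ref{lemma:T}, we get, uniformly in $m$,
\[
\bE\bigl[U\one_{\{N=m\}}\bigr]\le\bE[\,|T|\,]+\sum_j\bP(\cB_j)\lesssim\Lambda\sqrt M .
\]
For $W\ge1$, at most $3W$ integers lie within distance $W$ of $\bE[N]$. Therefore, by
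Lemma~\ref{lemma:many} and the Cauchy--Schwarz inequality,
\begin{align*}
cM\le\bE[U]
&\le CW\Lambda\sqrt M+\frac1W\,\bE\bigl[\,U\,|N-\bE[N]|\,\bigr]\\
&\le CW\Lambda\sqrt M+\frac{CM}{W}\sqrt{\Lambda\Var[N]}\,.
\end{align*}
Take $W$ to be a small constant multiple of $\sqrt M/\Lambda$, so that the first term on
the right is at most $\frac12cM$. Then
\[
\Var[N]\gtrsim\frac{W^2}{\Lambda}\simeq\frac{L^{2\gamma/3}}{\log^{12}L}\,.
\]
For large $L$, this contradicts the assumption $\Var[N]<L^\sigma$ made in
Section~\ref{subsect:limit}. \hfill$\Box$

\section{The case of spherical harmonics}\label{sect:harmonics}

Regard the spherical harmonic $f_n$ as a function of unit variance on $\bS^2(L)$ with
$L=n$. Its covariance kernel is $P_n(\cos(d(x,y)/n))$, where $P_n$ is the Legendre
polynomial. Condition (1) follows from Bernstein's inequality for derivatives of
trigonometric polynomials. The classical bound
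$|P_n(\cos\theta)|\le\min\bigl(1,(n\sin\theta)^{-1/2}\bigr)$ \cite[Section~7.3]{Sz} gives
condition (2) with $\gamma=\frac12$, but with $d$ replaced by the projective distance
\[
\bar d(x,y)=\min\bigl(d(x,y),\,d(x,-y)\bigr).
\]
The function $f_n$ and all shifts satisfy $u(-x)=(-1)^nu(x)$.

We repeat the proof, using $\bar d$ in the separation hypotheses of
Lemmas~\ref{lemma:nondeg} and~\ref{lemma:singular}, in the choice of the points $x_j$, and
in all decay estimates. The bounds \eqref{eq:sum} and \eqref{eq:h} remain true. Only two
places need a comment.

\subsection{}
In Lemma~\ref{lemma:nondeg}, replacing $y$ by $-y$ changes the Gaussian vector by an
orthogonal transformation. So we may assume that $d(x,y)=\bar d(x,y)$, and the proof
applies as it stands.

\subsection{}
In Lemma~\ref{lemma:loss}, let $G$ be the complement of
$\overline{D_j}\cup(-\overline{D_j})$. Then \eqref{eq:split} becomes
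$N(u)=2N(u;D_j)+N(u;G)$, and $(*)$ again produces a $\tau_j(y)$-singular point $y\in G$.
Since $|f_n|>1$ on $\cR_j\cup(-\cR_j)$, we have $\bar d(y,D_j)\ge r$. The point $-y$ has
the same properties, and one of the points $\pm y$ lies within distance $3(R+r)$ of some
$x_i$. The rest is unchanged.

\medskip
We conclude that {\em for every $\sigma<\frac13$, the inequality
$\Var[N(f_n)]\ge n^\sigma$ holds for all sufficiently large $n$}.

\end{document}
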